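\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\kb}{\overline{k}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ov}{\mathcal{O}_v}
\newcommand{\os}{\mathcal{O}_S}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\begin{document}

\title{A Short Proof of the Hasse Principle for Pairs of Quadratic Forms
in Eight Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be a number field, and consider a nonsingular projective variety
defined over $k$ by two quadratic forms in $n$ variables.
Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CSS1}, \cite{CSS2}
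proved that the Hasse principle and weak approximation hold when $n\ge 9$,
and the case $n=8$ was settled by Heath-Brown \cite{HB}. Our purpose is to
give a short proof of his theorem, using only classical results.

\begin{theorem}\label{T1}
Suppose that the quadratic forms $Q_1,Q_2\in k[X_1,\ldots,X_8]$ define a
nonsingular variety $\cl{V}\subset\proj^7$ with a point over every
completion $k_v$. Then $\cl{V}(k)$ is non-empty, and is dense in
$\prod_{v\in S}\cl{V}(k_v)$ for every finite set $S$ of places.
\end{theorem}

Here ``nonsingular'' means that $\nabla Q_1$ and $\nabla Q_2$ are linearly
independent at each non-trivial common zero over the algebraic closure.

Heath-Brown's proof, and the shorter one found later by
Colliot-Th\'el\`ene \cite{CT}, both have two stages, following a plan from
\cite[Remark 10.5.3]{CSS2}. The first stage produces a form $aQ_1+bQ_2$
which splits off three hyperbolic planes. The difficulty here is local.

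\begin{theorem}\label{T2}
Let $v$ be a finite place. Suppose that the quadratic forms
$Q_1,Q_2\in k_v[X_1,\ldots,X_8]$ define a nonsingular variety with a point
over $k_v$. Then some nonsingular form $aQ_1+bQ_2$ with $a,b\in k_v$ splits
off three hyperbolic planes.
\end{theorem}

Heath-Brown proves this, for residue fields with at least 32 elements, by
a long case analysis of the reductions of a minimized pair of forms.
Colliot-Th\'el\`ene, building on work of Creutz and Viray \cite{CV},
obtains the general case from Lichtenbaum's period-index theorem for curves
of genus one \cite{Li}, which rests on Tate duality.

The second stage finds a rational point. Heath-Brown reduces this to a
theorem of \cite{CSS2} which depends on the arithmetic of Ch\^atelet
surfaces. Colliot-Th\'el\`ene uses Salberger's theorem \cite{Sa93} on
intersections of two quadrics containing a conic, which is itself reduced
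to the Hasse principle for quartic conic bundle surfaces with trivial
Brauer group. The theorem has since been extended to singular intersections
by Molyakov \cite{Mol}, and to $n=7$ by Wei \cite{Wei}. Both extensions rely
on the theorems of Lichtenbaum and Salberger, and also on the fibration
theorem of Harpaz and Wittenberg \cite{HW}.

We keep the two stages, but use none of these results. There are two
simplifications. Firstly, we prove Theorem \ref{T2} by integrating a Gauss
sum over a pencil of quaternary forms. The integral vanishes, and yet it
would be negative if the theorem were false. The argument is the same for
every residue field. Secondly, we take no linear sections of $\cl{V}$.
Instead we consider all the conics cut out on $\cl{V}$ by the planes in one
quadric of the pencil. A dimension count shows that the singular conics form
an irreducible hypersurface in this family. Because of this, one application
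of Dirichlet's theorem on primes gives a conic with a point over an
extension of odd degree, and that is enough. No Brauer groups, torsors or
abelian varieties appear.

Much else is borrowed, although we supply the proofs. The use of the tangent
space in \S\ref{sec-local}, and the treatment there of pencils with a
singular member, are due to Colliot-Th\'el\`ene (see \cite{CT} and
\cite{HB}). Gauss sums were summed over a pencil by Weil \cite{We54}, in
the setting of finite fields. Section \ref{sec-global} follows \cite{HB}.
Hilbert's irreducibility theorem plays a part in \cite{Sa93} similar to its
part in \S\ref{sec-conics}. Section \ref{sec-odd} is the simplest instance of
a device of Salberger \cite{Sa88}, for which see also \cite{CSkS}. Finally,
weak approximation comes from the fibration into quadrics used in
\cite[\S 3]{CSS1}.

We write $\ov$ for the valuation ring of $k_v$ when $v$ is finite. All
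fields other than residue fields have characteristic zero.

\section{Quadratic Forms and Their Pencils}\label{sec-qf}

A quadratic form $Q$ has a bilinear form and a symmetric matrix, given by
\[B(\x,\y)=Q(\x+\y)-Q(\x)-Q(\y)=\x^tM(Q)\y,\]
and we put $\det(Q)=\det M(Q)$. For $Q_i$ we write $B_i$ and $M_i$. We
denote the hyperbolic plane by $H$. The \emph{Witt index} of a nonsingular
form is the number of copies of $H$ which it splits off. It is also the
dimension of every maximal subspace on which the form vanishes. Witt's
theorem states that any isometry between subspaces of a nonsingular
quadratic space extends to the whole space. We also need the following
standard facts, for which see \cite{Lam} and \cite{OM}.

\begin{itemize}
\item[(A)] Over $k_v$, any form sufficiently close to a nonsingular form is
equivalent to it. If $v$ is finite, every form in 5 or more variables is
isotropic, and an anisotropic quaternary form has square determinant. If
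moreover $v\nmid 2$, a form over $\ov$ in $2r+1$ variables with unit
determinant has Witt index $r$.
\item[(B)] (Hasse--Minkowski.) The Witt index of a nonsingular form over $k$
is the least of its Witt indices over the fields $k_v$.
\item[(C)] (Hilbert reciprocity.) A nonsingular ternary form over $k$ is
anisotropic at a finite, even number of places.
\item[(D)] (Springer.) An anisotropic form stays anisotropic over any
extension of odd degree.
\end{itemize}
To these we add a consequence of the implicit function theorem.
\begin{itemize}
\item[(E)] If $\cl{Y}$ is a nonsingular absolutely irreducible variety over
$k_v$, every non-empty open subset of $\cl{Y}(k_v)$ is Zariski-dense.
\end{itemize}

Our first lemma concerns the singular members of a pencil.

\begin{lemma}\label{simple}
Let $R$ and $R'$ be forms in $n$ variables. Suppose that the kernel of
$M(R)$ is spanned by a single vector $\bv{e}$, and that $R'(\bv{e})\ne0$.
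Then $\det(R+tR')$ has a simple zero at $t=0$.
\end{lemma}

Take $\bv{e}$ as the last basis vector, so that $R$ is a nonsingular form
$R_0$ in the first $n-1$ variables. The coefficient of $t$ in $\det(R+tR')$
is then $2R'(\bv{e})\det(R_0)\ne0$, as required.
\bigskip

Suppose now that $\cl{V}:Q_1=Q_2=0$ is nonsingular in $\proj^7$, and work
over the algebraic closure. No point of $\cl{V}$ lies in the kernel of a
matrix $aM_1+bM_2$ with $(a,b)\ne(0,0)$. A kernel of dimension 2 or more
would contain such a point, so every form in the pencil has rank at least 7.
Moreover, Lemma \ref{simple} shows that
\[F(a,b)=\det(aQ_1+bQ_2)\]
has only simple zeros in $\proj^1$. If $Q_1$ is nonsingular,
$M_1^{-1}M_2$ therefore has distinct eigenvalues $\lambda_i$, and in a
suitable basis of eigenvectors
\begin{equation}\label{diag}
Q_1=\sum X_i^2,\qquad Q_2=\sum\lambda_iX_i^2.
\end{equation}
We also recall that $\cl{V}$, as a nonsingular complete intersection of
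quadrics of positive dimension, is absolutely irreducible and lies in no
hyperplane. Its dimension is 5.

The next lemma combines (D) with the theorem of Amer \cite{Am} and Brumer
\cite{Br}, whose well-known proof we include.

\begin{lemma}\label{odd}
If two quadratic forms $Q_1,Q_2$ over a field $K$ have a non-trivial common
zero over an extension of odd degree, then they have one over $K$.
\end{lemma}

By (D) the form $Q=TQ_1+Q_2$ is isotropic over $K(T)$. Choose a zero
$\x=\x_0+\ldots+\x_dT^d$ with $\x_d\ne\bv{0}$ and $d$ minimal, and put
$\x_{-1}=\bv{0}$. The top two coefficients of $Q(\x)$ give
\[Q_1(\x_d)=0,\qquad Q_2(\x_d)+B_1(\x_{d-1},\x_d)=0.\]
Suppose that $c=Q_2(\x_d)$ is non-zero. Then $Q(\x_d)=c$, and the polynomial
$B(\x,\x_d)$ has leading term $cT^d$. Thus the reflection
$\x-c^{-1}B(\x,\x_d)\x_d$ of $\x$ is a non-trivial zero of $Q$ of degree less
than $d$. This is impossible, so $\x_d$ is a common zero.

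\section{Proof of Theorem \ref{T2}}\label{sec-local}

The theorem will follow from a statement about forms in 4 variables.

\begin{lemma}\label{four}
Let $v$ be finite, and let $R_1,R_2$ be quaternary forms over $k_v$ with
$R_1$ anisotropic. Then for some non-zero $\bv{a}\in k_v^2$ the form
$R_{\bv{a}}=a_1R_1+a_2R_2$ vanishes on a 2-dimensional subspace of $k_v^4$.
\end{lemma}

Let us first deduce Theorem \ref{T2}. If $F$ has a zero in $\proj^1(k_v)$
then, as the zero is simple, $F$ takes values of odd valuation nearby. Some
form in the pencil therefore has non-square determinant. By (A) it is
$H\perp H\perp R$, where $R$ has non-square determinant and so is isotropic.
This form splits off three hyperbolic planes.

We may therefore assume that every form in the pencil over $k_v$ is
nonsingular, and that $Q_1\cong H\perp H\perp R$ with $R$ anisotropic. Let
$\x$ be a non-trivial common zero of $Q_1$ and $Q_2$, and put
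$\w=M_1^{-1}M_2\x$. Since the variety is nonsingular, $\x$ and $\w$ are
linearly independent. Moreover
\begin{equation}\label{w}
B_1(\w,\y)=B_2(\x,\y)\ \mbox{ for all $\y$, and so }\ B_1(\w,\x)=0.
\end{equation}
Thus $\langle\x,\w\rangle$, with the form $Q_1$, is isometric to a subspace of
$H\perp H$. Indeed we may send $\x$ to a non-zero isotropic vector in the
first plane, and $\w$ to a non-zero vector of value $Q_1(\w)$ in the second.
By Witt's theorem there is then a 4-dimensional space $W$, orthogonal to $\x$
and $\w$ with respect to $B_1$, on which $Q_1$ is anisotropic. By (\ref{w})
it is orthogonal to $\x$ with respect to $B_2$ as well, and clearly
$\x\notin W$. Lemma \ref{four} provides a form in the pencil which vanishes on
a 2-dimensional space $W_0\subset W$. This form vanishes on the
3-dimensional space $\langle\x\rangle\oplus W_0$, and Theorem \ref{T2}
follows.
\bigskip

To prove Lemma \ref{four} we use Gauss sums. Let $\pi$ be a uniformizer, let
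$q$ be the order of the residue field, and normalize so that $|\pi|=q^{-1}$
and $\vol(\ov)=1$. Fix an additive character $\psi$ of $k_v$ which is trivial
on $\ov$ but not on $\pi^{-1}\ov$. For a form $R$ in $n$ variables set
\[G_m(R)=\int_{\Lambda_m}\psi(R(\x))\,d\x,\qquad\Lambda_m=\pi^{-m}\ov^n.\]
We quote the classical evaluation of these integrals from Weil
\cite[nos.~14 and 24--28]{We64}. If $R$ is nonsingular then
\begin{equation}\label{weil}
G_m(R)=\gamma(R)|\det(R)|^{-1/2}\quad\mbox{for all large $m$},
\end{equation}
where $\gamma(R)$ has modulus 1 and depends only on the equivalence class of
$R$. One has $\gamma(R\perp R')=\gamma(R)\gamma(R')$ and $\gamma(H)=1$, while
$\gamma(R)=-1$ if $R$ is an anisotropic quaternary form.

We also need a bound valid for every $m$. For nonsingular $R$ we have
\begin{align}
|G_m(R)|^2&=\int_{\Lambda_m}\psi(R(\y))
\int_{\Lambda_m}\psi\big(\x^tM(R)\y\big)\,d\x\,d\y\nonumber\\
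&\le q^{mn}\vol\{\y:M(R)\y\in\pi^m\ov^n\}=|\det(R)|^{-1}.\label{bound}
\end{align}

Suppose now that Lemma \ref{four} is false for $R_1,R_2$, and put
$D(\bv{a})=\det(R_{\bv{a}})$. If $\bv{a}\ne\bv{0}$ and $D(\bv{a})=0$, the
kernel of $M(R_{\bv{a}})$ must have dimension 1, and $R_1$ does not vanish on
it. By Lemma \ref{simple} the zeros of $D$ in $\proj^1(k_v)$ are therefore
simple. Hence $|D|^{-1/2}$ is integrable over the compact set
\[\Omega=\ov^2\setminus\pi^2\ov^2.\]

The set $E=\{\x\in k_v^4:R_1(\x),R_2(\x)\in\ov\}$ is bounded, since $R_1$ is
anisotropic. By orthogonality of characters,
\[\int_\Omega\psi\big(a_1R_1(\x)+a_2R_2(\x)\big)\,d\bv{a}
=1_E(\x)-q^{-4}1_E(\pi\x).\]
As soon as $\Lambda_m$ contains $\pi^{-1}E$ we deduce that
\[\int_\Omega G_m(R_{\bv{a}})\,d\bv{a}=\vol(E)-q^{-4}\vol(\pi^{-1}E)=0.\]
It is here that we need exactly 4 variables. We may let $m\to\infty$, using
(\ref{weil}), (\ref{bound}) and dominated convergence. The same reasoning
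applies to the pair $\lambda R_1,\lambda R_2$ for any $\lambda\in k_v^*$.
Adding the results over the finitely many square classes, we obtain
\begin{equation}\label{zero}
\int_\Omega\Gamma(R_{\bv{a}})|D(\bv{a})|^{-1/2}\,d\bv{a}=0,
\qquad\mbox{where}\quad
\Gamma(R)=\sum_{\lambda\in k_v^*/k_v^{*2}}\gamma(\lambda R).
\end{equation}

By assumption each nonsingular $R=R_{\bv{a}}$ has Witt index 0 or 1. If the
index is 0 then $\gamma(\lambda R)=-1$ for all $\lambda$, so that
$\Gamma(R)<0$. If it is 1 then $R\cong H\perp N$, where $N=c(X^2-dY^2)$ with
$d$ a non-square. Choose $\mu\in k_v^*$ which is not a norm from
$k_v(\sqrt d)$. Then $\lambda N\perp-\mu\lambda N$ is anisotropic, while
$\mu\lambda N\perp-\mu\lambda N\cong H\perp H$. Hence
$\gamma(\mu\lambda R)=-\gamma(\lambda R)$ for every $\lambda$, and so
$\Gamma(R)=0$.

The integrand in (\ref{zero}) is therefore nowhere positive. However it is
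negative in a neighbourhood of $\bv{a}=(1,0)$, where $R_{\bv{a}}$ is
anisotropic. This contradiction proves Lemma \ref{four}.

\section{A Global Form with Three Hyperbolic Planes}\label{sec-global}

In this section and the next, $Q_1$ and $Q_2$ satisfy the hypotheses of
Theorem \ref{T1}.

\begin{prop}\label{P1}
There are $a,b\in k$ for which $aQ_1+bQ_2$ is nonsingular and has Witt index
at least 3.
\end{prop}

We may suppose that the forms have integral coefficients. Let $S$ consist of
the infinite places and those dividing $2\,{\rm Disc}(F)$. Suppose that
$v\notin S$, and that $Q=aQ_1+bQ_2$ is nonsingular, scaled so that $(a,b)$ is
primitive in $\ov^2$. The reduction of $Q$ has rank at least 7, since
otherwise the reduction of $F$ would have a multiple zero. Thus $Q$ has a
subform in 7 variables with unit determinant, and by (A) its Witt index over
$k_v$ is at least 3.

For each $v\in S$ there is a nonsingular form $a_vQ_1+b_vQ_2$ over $k_v$ of
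Witt index at least 3. This is Theorem \ref{T2} if $v$ is finite, and is
trivial if $v$ is complex. For real $v$ we use an argument going back to
Mordell \cite{Mor} and Swinnerton-Dyer \cite{SD}. The form
$(\cos\phi)Q_1+(\sin\phi)Q_2$ always has rank at least 7, so the number of its
positive eigenvalues changes by at most 1 as $\phi$ crosses a singular value.
A half-turn from a nonsingular value replaces this number $r$ by $8-r$. Hence
some nonsingular form in the pencil has signature $(4,4)$.

We now choose $(a,b)\in k^2$ close to $(a_v,b_v)$ for every $v\in S$. The
proposition follows from (A) and (B).

\section{A Family of Conics}\label{sec-conics}

By Proposition \ref{P1} we may change the generators of the pencil, and the
variables, so that
\[Q_1=X_1X_4+X_2X_5+X_3X_6+N(X_7,X_8)\]
with $N$ nonsingular. We shall prove the following.

\begin{prop}\label{P2}
There are vectors $\bv{e}_1(T),\bv{e}_2(T),\bv{e}_3(T)\in k[T]^8$ which, for
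every value of $T$, span a 3-dimensional space on which $Q_1$ vanishes, and
for which the ternary form $C_T(\bv{Y})=Q_2\big(\sum Y_i\bv{e}_i(T)\big)$ has
these properties.
\begin{itemize}
\item[(i)] We have $\det(C_T)=cP(T)^m$, where $c\in k^*$, $m\ge0$, and
$P\in k[T]$ is monic and irreducible.
\item[(ii)] For every place $v$ there is a $t\in k_v$ such that $C_t$ is
nonsingular and isotropic over $k_v$.
\end{itemize}
\end{prop}

Let $\cl{Z}$ be the projective variety of 3-dimensional subspaces $\Pi$ on
which $Q_1$ vanishes. Over $\kb$ the orthogonal group of $Q_1$ acts
transitively on $\cl{Z}$, by Witt's theorem. Each $\Pi$ is fixed by the
reflection in an anisotropic vector orthogonal to it, so the connected group
${\rm SO}(Q_1)$ is also transitive. Hence $\cl{Z}$ is nonsingular and
absolutely irreducible.

A subspace which projects isomorphically onto the first three coordinates has
a unique basis
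\[\bv{e}_i=(\delta_{i1},\delta_{i2},\delta_{i3},a_{i1},a_{i2},a_{i3},b_i,c_i)
\qquad(1\le i\le3),\]
where $\delta_{ij}$ is the Kronecker symbol. It belongs to $\cl{Z}$ precisely
when
\[\sum_{i,j}a_{ij}Y_iY_j=-N\Big(\sum b_iY_i,\sum c_iY_i\Big).\]
The nine parameters $\z=(a_{12},a_{13},a_{23},b_1,b_2,b_3,c_1,c_2,c_3)$ may be
chosen freely, and the other $a_{ij}$ are then polynomials in $\z$. This
identifies $\mathbb{A}^9$ with an open subset of $\cl{Z}$. We put
\[C_{\z}(\bv{Y})=Q_2\Big(\sum Y_i\bv{e}_i\Big),\qquad
\Delta(\z)=\det(C_{\z})\in k[\z].\]

\begin{lemma}\label{irred}
The polynomial $\Delta$ is non-zero, and has at most one irreducible factor,
up to scalars and multiplicity.
\end{lemma}

We work over $\kb$. Let $\cl{D}$ be the set of $\Pi\in\cl{Z}$ on which $Q_2$ is
singular. It suffices to show that $\cl{D}$ has dimension at most 8, with at
most one component of dimension 8. Now $\cl{D}$ is the projection to $\cl{Z}$
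of
\[\cl{I}=\{(\x,\Pi)\in\cl{V}\times\cl{Z}:\ \x\in\Pi,\ B_2(\x,\Pi)=0\},\]
and we shall study $\cl{I}$ through its other projection.

Fix $\x\in\cl{V}$, and let $\x^\perp$ be its orthogonal space for $B_1$. Then
$Q_1$ induces a nonsingular form on the 6-dimensional space
$\x^\perp/\langle\x\rangle$, in which $\w=M_1^{-1}M_2\x$ defines a non-zero
vector. By (\ref{w}), we have $(\x,\Pi)\in\cl{I}$ precisely when
$\Pi/\langle\x\rangle$ is a 2-dimensional subspace, orthogonal to $\w$, on
which $Q_1$ vanishes. The fibre of $\cl{I}$ over $\x$ is thus the variety of
lines on a quadric in $\proj^4$. If $Q_1(\w)\ne0$ this quadric is nonsingular,
and its lines form an irreducible variety of dimension 3. If $Q_1(\w)=0$ it is
a cone over a nonsingular quadric surface. Each line then lies in a plane
joining the vertex to a line of the surface, so that the fibre has dimension
$1+2=3$.

In the coordinates (\ref{diag}) we have $Q_1(\w)=\sum\lambda_i^2x_i^2$. This
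does not vanish identically on $\cl{V}$, since the $\lambda_i$ are distinct
and so the equations
\[\sum x_i^2=\sum\lambda_ix_i^2=0,\qquad\sum\lambda_i^2x_i^2=1\]
are soluble. The part of $\cl{I}$ with $Q_1(\w)=0$ therefore has dimension at
most $4+3=7$. The remaining part is proper over an irreducible variety of
dimension 5, with irreducible fibres of dimension 3, and hence is irreducible
of dimension 8. The lemma follows.

\begin{lemma}\label{open}
For each place $v$, the set $\cl{U}_v$ of $\z\in k_v^9$ for which $C_{\z}$ is
nonsingular and isotropic over $k_v$ is open and non-empty.
\end{lemma}

The set is open by (A). Take $\x\in\cl{V}(k_v)$. The space
$\x^\perp/\langle\x\rangle$ is nonsingular and isotropic for $Q_1$, so it is
spanned by isotropic vectors, and these cannot all be orthogonal to $\w$.
Hence there is a $\y\in k_v^8$ with
\[Q_1(\y)=B_1(\x,\y)=0,\qquad B_2(\x,\y)\ne0.\]
On $\langle\x,\y\rangle$ the form $Q_1$ vanishes and $Q_2$ is a hyperbolic
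plane. Since $Q_1$ has Witt index at least 3, this space lies in some
$\Pi\in\cl{Z}(k_v)$. Every $\Pi'\in\cl{Z}(k_v)$ near $\Pi$ contains vectors
near $\x$ and $\y$, so that $Q_2$ is isotropic on $\Pi'$, by (A). By (E) we
may choose $\Pi'$ in $\mathbb{A}^9$ with $\Delta\ne0$. This proves the lemma.
\bigskip

We can now establish Proposition \ref{P2}. Choose $\z_0\in k^9$ with
$\Delta(\z_0)\ne0$. Then $\z_0\in\cl{U}_v$ for all but finitely many $v$. By
Lemma \ref{open} and weak approximation in $k$, there is a $\z_1\in k^9$ with
$\Delta(\z_1)\ne0$ which lies in $\cl{U}_v$ for each remaining $v$. We join
these points by the curve
\[\z(T)=(1-T)\z_0+T\z_1+T(1-T)\bv{u},\]
and let $\bv{e}_i(T)$ be the corresponding basis vectors. For any
$\bv{u}\in k^9$, property (ii) holds with $t=0$ or $t=1$.

If $\Delta$ is constant then (i) holds with $m=0$. Otherwise Lemma \ref{irred}
shows that $\Delta$ is a constant times a power of an irreducible polynomial
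$\Delta_0\in k[\z]$. Treat the entries of $\bv{u}$ as variables, and put
$\Phi(T,\bv{u})=\Delta_0(\z(T))$. This is irreducible in $k(T)[\bv{u}]$, since
it arises from $\Delta_0$ by an invertible affine substitution over $k(T)$. It
has no non-constant factor in $k[T]$, because there is no $t\in\kb$ for which
$\Phi(t,\bv{u})$ vanishes identically. (For $t=0,1$ this follows from the
choice of $\z_0$ and $\z_1$.) Thus $\Phi$ is irreducible in $k[T,\bv{u}]$. It
has positive degree in $T$, since $\Phi(0,\bv{u})$ is constant and $\Phi$ is
not. Hilbert's irreducibility theorem \cite[Chapter 9]{LaD} now provides
$\bv{u}\in k^9$ for which $\Phi(T,\bv{u})$ is irreducible in $k[T]$. This gives
(i).

\section{Zeros over an Extension of Odd Degree}\label{sec-odd}

The next result is a special case of Salberger's work \cite{Sa88} on conic
bundles. Its proof is short because only one irreducible polynomial is
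involved.

\begin{prop}\label{P3}
Suppose that $k$ has a complex place, and let $C_T$ be a ternary form over
$k[T]$ with properties (i) and (ii). Then there is an extension $k'=k(\tau)$ of
odd degree such that $C_\tau$ is isotropic over $k'$.
\end{prop}

Let $d=\deg P$, and let $L=k(\theta)$ with $P(\theta)=0$. Choose a finite set
$S$ of places, containing the infinite places and those above 2, so large that
the ring $\os$ of $S$-integers contains the coefficients of $C_T$ and $P$, and
that $c$ and ${\rm Disc}(P)$ are units in $\os$. Then $\os[\theta]$ is the
integral closure of $\os$ in $L$. Let $U_v$ be the set of $t\in k_v$ such that
$P(t)\ne0$ and $C_t$ is isotropic over $k_v$. It is open and non-empty, by (A)
and (ii).

\begin{lemma}\label{poly}
There is a monic $g\in\os[T]$ of degree $2d+1$ with these properties.
\begin{itemize}
\item[(a)] For each finite $v\in S$, the polynomial $g$ splits over $k_v$ and
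its roots lie in $U_v$.
\item[(b)] For each real $v$, the real roots of $g$ lie in $U_v$.
\item[(c)] The norm $N_{L/k}(g(\theta))$ generates a non-zero prime ideal of
$\os$.
\end{itemize}
\end{lemma}

Granting this for the moment, let $\tau$ be a root of an irreducible factor of
$g$ of odd degree, and put $k'=k(\tau)$. The roots of $g$ are integral over
$\os$, and
\[\prod_{g(\xi)=0}P(\xi)=\pm N_{L/k}(g(\theta)).\]
Hence $N_{k'/k}(P(\tau))$ divides $N_{L/k}(g(\theta))$ in $\os$. It follows
from (c) that $P(\tau)\ne0$, and that $P(\tau)$ is a unit at every place of
$k'$ not above $S$, with at most one exception.

At each place not above $S$ where $P(\tau)$ is a unit, $C_\tau$ is integral
with unit determinant, and so is isotropic by (A). At a finite or real place
$w$ above $v\in S$, we have $k'_w=k_v$ and $\tau\in U_v$, by (a) and (b). Thus
$C_\tau$ is isotropic at $w$, as it is at every complex place. The nonsingular
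form $C_\tau$ is therefore anisotropic at no more than one place of $k'$. By
(C) there is no such place, and Proposition \ref{P3} follows from (B).
\bigskip

It remains to prove Lemma \ref{poly}. For each finite $v\in S$ fix a monic
polynomial $g_v$ of degree $2d+1$ with distinct roots, all in $U_v$. For each
real $v$ fix $t_v\in U_v$. The elements $g_v(\theta)$ and $\theta-t_v$ are
invertible in $L_v=L\otimes_kk_v=k_v[T]/(P)$. By weak approximation in $L$
there is an $\alpha\in L^*$ which is as close as we please to $g_v(\theta)$ in
$L_v$ for each finite $v\in S$, and which has the sign of $\theta-t_v$ at every
real place above each real $v$.

We now use Dirichlet's theorem, in the form which says that every ray class of
$L$ contains infinitely many prime ideals of degree one
\cite[Chapter VIII, \S4]{LaA}. As modulus we take the real places of $L$
together with a high power of each prime above $S$. As class we take that of
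the part of the ideal $(\alpha)$ prime to $S$. The theorem allows us to
multiply $\alpha$ by a totally positive element, close to 1 at the primes above
$S$, so that this part becomes a prime ideal of degree one. The earlier
conditions on $\alpha$ are preserved. In addition $N_{L/k}(\alpha)$ now
generates a prime ideal of $\os$, and $\alpha=r(\theta)$ for some $r\in\os[T]$
of degree less than $d$.

For real $v$, the sign condition shows that
$\alpha=(\theta-t_v)s_v(\theta)^2$ in $L_v$, where $s_v$ is a real polynomial
of degree less than $d$, coprime to $P$. We put
\[g_v(T)=(T-t_v)\big(P(T)^2+s_v(T)^2\big).\]
This is monic of degree $2d+1$, it satisfies $g_v(\theta)=\alpha$, and its only
real root is the simple root $t_v$.

For each finite or real $v\in S$ we may now write $g_v=r_v+Ph_v$, with
$\deg r_v<d$ and $h_v$ monic of degree $d+1$. Here $r=r_v$ if $v$ is real, and
$r$ is close to $r_v$ if $v$ is finite. The strong approximation theorem
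\cite[Chapter II, \S15]{CF} states that $\os$ is dense in the product of the
$k_v$ over any proper subset of $S$. Since $S$ contains a complex place, there
is a monic $h\in\os[T]$ of degree $d+1$ close to every $h_v$. Then $g=r+Ph$ is
close to every $g_v$, which gives (a) by Hensel's lemma and (b) by continuity
of roots. Moreover $g(\theta)=\alpha$, which gives (c).

\section{Deduction of Theorem \ref{T1}}

We begin with the Hasse principle. By Lemma \ref{odd} it is enough to find a
point over an extension of odd degree. If $k$ is totally real we replace it by
the cubic extension $k(\sqrt[3]{2})$, over which $\cl{V}$ still has points
everywhere locally. Thus we may assume that $k$ has a complex place.
Propositions \ref{P1}, \ref{P2} and \ref{P3} then give an extension $k(\tau)$
of odd degree and a non-trivial zero $(y_1,y_2,y_3)$ of $C_\tau$ over it. The
vector $\sum y_i\bv{e}_i(\tau)$ is a non-trivial common zero of $Q_1$ and
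$Q_2$, as required.
\bigskip

For weak approximation we return to the original field $k$, and fix a
non-trivial common zero $\bv{p}\in k^8$. Let non-trivial common zeros
$\x_v\in k_v^8$ be given for $v\in S$. We may suppose that $S$ contains the
infinite places, taking $\x_v=\bv{p}$ at any which have to be added. Write
$Q^{(t)}=Q_1+tQ_2$ and $B^{(t)}=B_1+tB_2$. No non-trivial combination of the
linear forms $B_1(\bv{p},\cdot)$ and $B_2(\bv{p},\cdot)$ vanishes on $\cl{V}$,
and only finitely many $Q^{(t)}$ are singular. By (E) we may therefore move
each $\x_v$ slightly on $\cl{V}$, so that $B_2(\bv{p},\x_v)\ne0$ and so that
$Q^{(t_v)}$ is nonsingular, where
\[t_v=-B_1(\bv{p},\x_v)/B_2(\bv{p},\x_v).\]
In particular $\x_v$ is not proportional to $\bv{p}$. When $t=t_v$ the
equations
\begin{equation}\label{line}
Q^{(t)}(\y)=B^{(t)}(\bv{p},\y)=0
\end{equation}
thus have the solution $\y=\x_v$, at which their gradients are independent.
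Choose $t\in k$ close to $t_v$ for every $v\in S$. Then $Q^{(t)}$ is
nonsingular, and by the implicit function theorem (\ref{line}) has solutions
$\y_v\in k_v^8$ close to $\x_v$.

The hyperplane $B^{(t)}(\bv{p},\y)=0$ may be written as
$\langle\bv{p}\rangle\oplus W$, where $W$ is defined over $k$, has dimension 6,
and is nonsingular for $Q^{(t)}$. The solutions of (\ref{line}) are the vectors
$\lambda\bv{p}+\y'$ with $\y'\in W$ and $Q^{(t)}(\y')=0$. The restriction of
$Q^{(t)}$ to $W$ is isotropic at each $v\in S$, since $\y_v$ is not proportional
to $\bv{p}$, and at every other place by (A). By (B) the quadric which it
defines has a $k$-point, so it is rational and satisfies weak approximation.
Hence (\ref{line}) has a solution $\y\in k^8$ close to $\y_v$ for every
$v\in S$.

Finally we put
\[\x=B_2(\bv{p},\y)\,\y-Q_2(\y)\,\bv{p}.\]
Then $Q_2(\x)=0$ by direct calculation, and $Q^{(t)}(\x)=0$ because $Q^{(t)}$
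vanishes on $\langle\bv{p},\y\rangle$. Moreover $\x$ is close to the non-zero
vector $B_2(\bv{p},\x_v)\x_v$ for each $v\in S$. Thus $\x$ gives a point of
$\cl{V}(k)$ approximating the given local points, and Theorem \ref{T1} is
proved.

\end{document}
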